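\documentclass{article}

\usepackage[a4paper,margin=1.2in]{geometry}
\usepackage{algorithmic}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage[round]{natbib}
\usepackage{microtype}

\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newtheorem*{assumptionI}{Assumption I}
\newtheorem*{assumptionII}{Assumption II}

\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\MSE}{MSE}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Approximate Bayesian Computation\\ at Nearly the Monte Carlo Rate}
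\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Approximate Bayesian Computation (ABC) keeps those simulated
  parameters whose simulated data fall within a tolerance~$\delta$ of
  the observation.  For $q$-dimensional data one sample costs
  $\delta^{-q}$ runs of the simulator, and the mean squared error after
  $N$ runs is of order $N^{-4/(q+4)}$, far from the Monte Carlo
  order~$1/N$.

  We prove that the dimension can be removed from the exponent.  The
  algorithm needs only the ability to rerun the simulator while
  keeping the leading digits of its random inputs.  It uses no
  derivatives, and its analysis involves no mixing assumption.  For
  every finite program built from arithmetic, comparisons and standard
  functions whose output has a density, and for almost every
  observation, its mean squared error is
  $O\bigl((\log N)^2(\log\log N)^3/N\bigr)$.  The same rate holds for
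  simulators which switch arbitrarily between non-degenerate Lipschitz
  maps, and for non-degenerate functionals of Brownian motion,
  whenever the ABC bias decays like some power of~$\delta$.  Averaged
  locally over observations the error is $O\bigl((\log N)^2/N\bigr)$,
  and we show that under our general assumptions no algorithm can
  improve on this order.
\end{abstract}

\medskip\noindent
\textbf{keywords:} Approximate Bayesian Computation, curse of
dimensionality, splitting, o-minimal structures, minimax lower bounds

\medskip\noindent
\textbf{MSC2020 classes:} 62F15, 65C05, 62C20, 03C64


\section{Introduction}

Many models in genetics, epidemiology and the physical sciences are
specified by a program which simulates data, and come with no
likelihood that can be evaluated.  Approximate Bayesian Computation
(ABC) is the classical way to do Bayesian inference for such models
\citep{Tav97,Bea02,Cra20}.  One draws a parameter~$\theta$ from the
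prior, simulates data or summary statistics $S\in\R^q$, and keeps
$\theta$ if $S$ is within distance~$\delta$ of the observed
value~$s^*$.

\citet{BVW15} determined the price of this procedure.  Its bias is of
order~$\delta^2$, while $n$ samples cost $n\delta^{-q}$ simulations,
so that the best tolerance gives a root mean squared error of
\begin{equation*}
  \mathrm{error} \sim \mathrm{cost}^{-2/(q+4)}.
\end{equation*}
Exponents of the same kind were found by \citet{Blum10},
\citet{FeaPra12} and \citet{Biau15}, and they are the main theoretical
reason for compressing data into a few statistics.  Post-processing
the simulations can only do so much.  Independent runs of the
simulator pose a nonparametric estimation problem, and for densities
with $k$ derivatives the best exponent is $-k/(2k+q)$ \citep{Stone80}.

Several methods try to do better by taking control of the random
numbers which drive the simulator.  Some solve equations or use
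derivatives of the simulator \citep{MW15,FN16,GS17,Ziv26}.  Outside
ABC, the exponent $-1/2$ is reached by Malliavin weights
\citep{Fou01}, which again require derivatives, and by conditional
Monte Carlo \citep{LPB22}, which requires a conditional density in
computable form.  Closest to this article is the rare event method of
\citet{PEK18}, outlined earlier by \citet{ADL12}.  It lowers the
tolerance step by step and moves the random inputs with a Markov
kernel, as in \citet{Cer12}.  \citet{PEK18} argue that its cost per
sample is of order $\log^2(1/\delta)$.  Their argument rests on
idealising assumptions about the performance of the sampler, which are
not derived from the simulator, and they note that small changes of
the inputs need to give small changes of the output.  For a general
program the set of acceptable inputs is thin, disconnected and cut by
discontinuities, and there is no reason for a Markov chain to mix
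on~it.

We show that mixing is not needed.  To pass from tolerance $2^{-j}$ to
$2^{-j-1}$, our algorithm freezes the first $j$ binary digits of every
random input and redraws the others until the old tolerance is met
again.  These moves never leave a cube of side~$2^{-j}$.  But they are
nested conditional expectations, and so the contribution of each step
to the variance can be bounded separately.  Once averaged over~$s^*$,
the bounds reduce to counting cubes.  Theorem~\ref{t:rate} then gives
\begin{equation*}
  \mathrm{cost} \lesssim n\log^2(1/\delta)
  \qquad\text{and}\qquad
  \mathrm{error} \lesssim \mathrm{cost}^{-1/2}\log(\mathrm{cost})
\end{equation*}
for every~$q$, up to iterated logarithms, where $n$ is now the
effective sample size.

The main application is theorem~\ref{t:tame}.  It shows that the
hypotheses hold automatically, at almost every observation, for any
finite program built from standard functions whose output has a
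density.  The program may be discontinuous and may have unbounded
derivatives and critical points, and the posterior may have any number
of modes.  We know of no earlier guarantee for a derivative-free
method at this level of generality.  Theorem~\ref{t:lower} shows that
the logarithm in the error is unavoidable under our general
hypotheses.  For non-degenerate Lipschitz simulators,
theorem~\ref{t:sample} gives a sample at total variation
distance~$\eps$ from the ABC posterior at a cost polylogarithmic in
both $1/\delta$ and~$1/\eps$.

Several ingredients come from elsewhere.  The branching scheme is a
form of generalised splitting \citep{BK12}, and lemma~\ref{l:ratio} is
an estimate of the type studied by \citet{BL20}.  Simulating until a
hit occurs is the idea of the kernels of \citet{Lee12}, and we
truncate the wait at random as in \citet{RG15}.  Turning crude
approximations for all partial solutions into an accurate sampler is a
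principle due to \citet{SJ89}.  Lemma~\ref{l:jacobian} is a variant of
the Sard theorem of \citet{KOS00}, and lemma~\ref{l:count} is a
standard estimate in tame geometry \citep{YC04}.  A discrete
counterpart of our lower bound, without smoothness, is proved by
\citet{Adar25}.

Section~\ref{S:ABC} describes the algorithm, and
section~\ref{S:results} states and proves the general upper bounds.
Their hypotheses are verified for three classes of simulators in
section~\ref{S:classes}.  Section~\ref{S:lower} contains the lower
bound, and section~\ref{S:discussion} discusses tuning and the limits
of the results.


\section{Approximate Bayesian Computation with Restarts}
\label{S:ABC}

Let $\theta$ be a parameter drawn from the prior, with values in a
standard Borel space, and let $S\in\R^q$ be the simulated data or a
summary of them.  We assume throughout that $S$ has a density~$f_S$.
For a test function~$h$ with $|h|\le1$ we want to compute
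\begin{equation*}
  y = \E\bigl(h(\theta) \bigm| S=s^*\bigr) = \phi_h(s^*)/f_S(s^*),
\end{equation*}
where $\phi_h$ is the density of the signed measure
$A\mapsto\E\bigl(h(\theta)1_A(S)\bigr)$.  We take the value of a
density at a point to be the limit of its averages over small balls,
and $0$ on the null set where there is no limit.  Let $B(s,\delta)$
denote a closed Euclidean ball.  The \emph{ABC posterior} $\Pi_\delta$
is the law of $\theta$ given $S\in B(s^*,\delta)$, and $y_\delta$ is
the mean of~$h$ under~$\Pi_\delta$.

\begin{definition}
  A \emph{staged simulator} consists of $(\theta,S)$ and random states
  $X_0,X_1,\dots$ in standard Borel spaces, such that $X_j$ is a
  function of~$X_{j+1}$.  A \emph{fresh run} returns an independent
  sample of $(X_0,\theta,S)$.  A \emph{restart} from a state~$x$ of
  stage~$j$ returns an independent sample of $(X_{j+1},\theta,S)$
  given $X_j=x$.  The \emph{cost} of a computation is the number of
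  runs of either kind.
\end{definition}

Two stagings are available without any change to the program, provided
that its random inputs can be supplied by the user.
\begin{itemize}
\item \emph{Binary staging.}  If $(\theta,S)$ is a function of a
  uniform vector $U\in[0,1)^m$, let $X_j$ consist of the first $j$
  binary digits of each coordinate.  Equivalently, $X_j$ is the dyadic
  cube of side $2^{-j}$ containing~$U$.  A restart runs the program at
  a uniform point of this cube.
\item \emph{Gaussian staging.}  Suppose that $(\theta,S)$ is a
  function of $X_0$ and of an independent standard Gaussian vector or
  Brownian motion~$\xi$.  Write $\xi=\sqrt3\sum_{i\ge1}2^{-i}\xi_i$
  with independent copies $\xi_i$ of~$\xi$, and let
  $X_j=(X_0,\xi_1,\dots,\xi_j)$.  The sum over $i>j$ has the law of
  $2^{-j}\xi$, so a restart needs only two new Gaussian draws.
\end{itemize}

Put $\delta_j=2^{-j}$, $B_j=B(s^*,\delta_j)$ and $R=2^q$.  Then $B_j$
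has volume $\omega R^{-j}$, where $\omega$ is the volume of the unit
ball.

\begin{algorithm}\label{alg:tree}
  Given a depth $J\ge1$ and an exponent $\alpha\in[0,1)$, one
  \emph{tree} is grown as follows.
  \begin{algorithmic}[1]
    \STATE make a fresh run, with output $(x,\theta,S)$
    \STATE let generation $0$ consist of $(x,\theta)$ if $S\in B_0$,
      and be empty otherwise
    \FOR{$j=0,\dots,J-1$}
    \FOR{each particle $(x,\theta)$ of generation $j$, $R$ times
      independently}
    \STATE draw $M$ with $P(M\ge t)=t^{-\alpha}$ for $t=1,2,\dots$,
      and $\eta$ uniform on $[0,1)$
    \STATE restart from $x$ until the output $(x',\theta',S')$ has
      $S'\in B_j$, giving up after $M$ runs
    \IF{this succeeds, at run number $T$, and $S'\in B_{j+1}$}
    \STATE add $\lfloor T^\alpha+\eta\rfloor$ copies of $(x',\theta')$
      to generation $j+1$
    \ENDIF
    \ENDFOR
    \ENDFOR
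  \end{algorithmic}
  The \emph{samples} of the tree are the parameters in generation~$J$.
\end{algorithm}

We call one pass through lines 5--9 an \emph{attempt}.  For most of
our results $\alpha=0$.  In that case $M=\infty$, no attempt is
abandoned, and line~8 adds one copy.

Let $Z(g)$ be the sum of $g(\theta)$ over the samples of a tree.  From
$n$ independent trees we form the average over all samples,
\begin{equation}\label{eq:estimate}
  Y = \frac{\sum_{i=1}^n Z_i(h)}{\sum_{i=1}^n Z_i(1)}.
\end{equation}
We also let $\hat\theta$ be chosen uniformly from these samples.  If
there are none, we put $\hat\theta=\theta_0$ and $Y=h(\theta_0)$ for
some fixed~$\theta_0$.  The mean squared error is
$\MSE(Y)=\E\bigl((Y-y)^2\bigr)$.


\section{Results}
\label{S:results}

We first state the general results and then prove them.  To begin
with, the algorithm has the same target as rejection ABC, however the
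simulator is staged.

\begin{prop}\label{p:convergence}
  For every staged simulator and every $s^*$ with $P(S\in B_J)>0$,
  algorithm~\ref{alg:tree} has finite expected cost, and
  $Y\to y_{\delta_J}$ almost surely as $n\to\infty$.
\end{prop}

The algorithm is efficient when the randomness remaining after
stage~$j$ spreads $S$ over a set whose volume is comparable to that
of~$B_j$.  We give two ways to make this precise.

\begin{notation}
  $P_j$ is the conditional law of $S$ given~$X_j$, and $\CQ_j$ is a
  partition of $\R^q$ into a grid of half-open cubes of
  diameter~$\delta_j/2$.  The volume of a set $A$ is~$|A|$.  We use
  the convention $0^\alpha=0$, also for $\alpha=0$.
\end{notation}

\begin{assumptionI}
  There are an open set $O\subseteq\R^q$ and a constant $K$ such that,
  for all $j\ge0$,
  \begin{enumerate}
  \item[(a)] the expected number of cubes $Q\in\CQ_j$ which meet $O$
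    and have $P_j(Q)>0$ is at most~$K$; and
  \item[(b)] almost surely, $P_j(A)\le KR^j|A|$ for all Borel sets
    $A\subseteq O$.
  \end{enumerate}
  In this case the algorithm is run with $\alpha=0$.
\end{assumptionI}

The cubes in (a) need not be close to one another, which is what
allows for discontinuities.  The second assumption is meant for
conditional laws with unbounded support.

\begin{assumptionII}
  There is a constant $K$ and, for all $j\ge0$, there are functions
  $a_j\in\R^q$ and $L_j\ge1$ of~$X_j$, with $\E(L_j)\le K$, such that
  the conditional density $p_j$ of $2^j(S-a_j)$ given $X_j$ exists, is
  $L_j$-Lipschitz, and satisfies $p_j(v)\le L_j(1+|v|)^{-2(q+1)^2}$.
  In this case we put $O=\R^q$ and $\alpha=1/(2q+2)$.
\end{assumptionII}

\begin{theorem}\label{t:rate}
  Let assumption~I or assumption~II hold, and let $\beta>0$.
  \begin{enumerate}
  \item Given $N$, let $J$ be the least power of two with
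    $J\ge(\log_2N)/(2\beta)$, and let
    $n=\lceil N/(J(\log J)^{3/2})\rceil$.  For $f_S$-almost every
    $s^*\in O$ at which $y_\delta-y=O(\delta^\beta)$, the expected
    cost of $Y$ is at most $N$ for all large~$N$, and
    \begin{equation}\label{eq:rate}
      \MSE(Y) = O\Bigl(\frac{(\log N)^2(\log\log N)^3}{N}\Bigr).
    \end{equation}
  \item Let $W\subset O$ be compact with $|W|>0$.  Suppose that
    $f_S\ge c>0$ on a neighbourhood of~$W$, and that
    $y_\delta-y=O(\delta^\beta)$ uniformly on~$W$.  For large $N$ we
    can choose $J$ and $n$ so that the expected cost, averaged over
    $s^*\in W$, is at most $N$ and
    \begin{equation*}
      \int_W \MSE(Y)\,ds^* \le C\,\frac{(\log N)^2}{N}.
    \end{equation*}
    The choice and the constant $C$ depend on the simulator only
    through the sets and constants in the hypotheses.
  \item For $f_S$-almost every $s^*\in O$, all large powers of
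    two~$J$ and all $\eps\in(0,1)$, the choice
    $n=\lceil J(\log J)^{3/2}/\eps\rceil$ brings the law of
    $\hat\theta$ within total variation distance $\eps$ of
    $\Pi_{\delta_J}$, at expected cost at most $J^2(\log J)^3/\eps$.
  \end{enumerate}
\end{theorem}

Any $\beta>0$ gives the same rate.  Under the smoothness assumption of
\citet{BVW15} one can take $\beta=2$, but H\"older continuity of
$\phi_h$ and $f_S$ is enough.  The third statement needs no smoothness
at all.  When the simulator has no jumps, its dependence on $\eps$ can
be improved exponentially.

\begin{theorem}\label{t:sample}
  Let assumption~I(b) hold, let $s^*\in O$ with $f_S(s^*)>0$, and
  suppose that for all $j$ the support of $P_j$ almost surely has
  diameter at most~$\delta_j/2$.  For $\eps\in(0,1/2]$ put
  $b=8(1+K\omega)J\log(J/\eps)$.  Grow independent trees with
  $\alpha=0$, accept each with probability $\min(1,Z(1)/b)$, and
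  return a uniformly chosen sample of the first accepted tree.  For
  all large~$J$, the law of the output is within total variation
  distance $\eps$ of~$\Pi_{\delta_J}$, and the expected cost is
  $O\bigl(J^2\log(J/\eps)\bigr)$, uniformly in~$\eps$.
\end{theorem}

If $\Pi_\delta$ is within $O(\delta^\beta)$ of the posterior in total
variation, this produces an $\eps$-accurate posterior sample from
$O(\log^3(1/\eps))$ runs.  The corresponding bound for rejection ABC
is~$O(\eps^{-q/\beta})$.

\bigskip

We now turn to the proofs.  Define the following functions of~$X_j$:
\begin{equation*}
  \mu_j = P_j(B_j),
  \qquad
  \rho_j = R^{J-j}\,\frac{P_j(B_J)}{\mu_j},
  \qquad 0\le j\le J,
\end{equation*}
with $\rho_j=0$ if $\mu_j=0$, and put $\mu_{-1}=1$.  On the event
$S\in B_j$ we almost surely have $\mu_i>0$ for all $i\le j$.  Let
$z_J=R^JP(S\in B_J)$ and
\begin{equation*}
  A_J = 1+\frac{R}{1-\alpha}\sum_{j=0}^{J-1}R^j\,\E(\mu_j^\alpha),
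  \qquad
  V_J = 2R^J\sum_{j=0}^{J}
        \E\bigl(1_{B_J}(S)\,\mu_{j-1}^{-\alpha}\rho_j\bigr).
\end{equation*}
Note that $z_J\to\omega f_S(s^*)$ whenever $f_S(s^*)>0$.

\begin{lemma}\label{l:moments}
  The expected cost of one tree is at most~$A_J$.  For bounded $g$ we
  have
  \begin{equation*}
    \E\bigl(Z(g)\bigr) = R^J\,\E\bigl(g(\theta)1_{B_J}(S)\bigr),
    \qquad
    \Var\bigl(Z(g)\bigr) \le \|g\|_\infty^2V_J.
  \end{equation*}
\end{lemma}

\begin{proof}
  Consider an attempt from a state $x$ of stage $j$ with
  $\mu=\mu_j(x)>0$, and imagine the restarts continued beyond~$M$ if
  necessary.  The time $T$ of the first success is geometric with
  mean~$1/\mu$.  The successful output is independent of $(T,M,\eta)$
  and has the law of $(X_{j+1},\theta,S)$ given $X_j=x$ and
  $S\in B_j$.  The number
  $\nu=1_{\{T\le M\}}\lfloor T^\alpha+\eta\rfloor$ satisfies
  $\E(\nu\mid T)=1$ and $\nu\le2T^\alpha$.  Jensen's inequality
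  therefore gives
  \begin{equation}\label{eq:attempt}
    \E(\nu)=1,\qquad
    \E(\nu^2)\le2\mu^{-\alpha},\qquad
    \E\bigl(\min(T,M)\bigr)=\E\sum_{t=1}^Tt^{-\alpha}
      \le\frac{\mu^{\alpha-1}}{1-\alpha}.
  \end{equation}

  We claim that, for every measurable $F\ge0$,
  \begin{equation}\label{eq:mean}
    \E\sum_{(x,\theta)\in\text{generation }j}F(x,\theta)
    = R^j\,\E\bigl(F(X_j,\theta)1_{B_j}(S)\bigr).
  \end{equation}
  This is clear for $j=0$.  If it holds for~$j$, then almost surely
  all particles of generation~$j$ have $\mu_j>0$, and the mean measure
  of their states is $R^j\mu_j(x)P(X_j\in dx)$.  An attempt from $x$
  contributes on average
  \begin{equation}\label{eq:step}
    \E\bigl(F(X_{j+1},\theta)1_{B_{j+1}}(S)\bigm|X_j=x\bigr)/\mu_j(x)
  \end{equation}
  to the sum over generation $j+1$.  The numerator vanishes where
  $\mu_j=0$.  Integrating and multiplying by $R$ gives \eqref{eq:mean}
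  for $j+1$.  The case $j=J$ is the formula for the mean, and the
  choice $F=\mu_j^{\alpha-1}$ together with \eqref{eq:attempt} gives
  the bound on the cost.

  For the variance let $\|g\|_\infty\le1$ and $V_J<\infty$.  Put
  $H_J(x,\theta)=g(\theta)$ and
  \begin{equation*}
    H_j(x) = R^{J-j}\,
      \E\bigl(g(\theta)1_{B_J}(S)\bigm|X_j=x\bigr)/\mu_j(x),
    \qquad j<J,
  \end{equation*}
  so that $|H_j|\le\rho_j$ wherever $\mu_j>0$.  Let $\Sigma_j$ be the
  sum of $H_j$ over generation~$j$.  For $F=H_{j+1}$ the tower
  property shows that \eqref{eq:step} equals $H_j(x)/R$.  Hence
  $(\Sigma_j)$ is a martingale with $\Sigma_J=Z(g)$.  The attempts
  which create generation $j\ge1$ are conditionally independent.
  Bounding the variance of each by its second moment, and using
  \eqref{eq:attempt} and~\eqref{eq:mean}, we obtain
  \begin{equation*}
    \E\bigl((\Sigma_j-\Sigma_{j-1})^2\bigr)
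    \le 2R^j\,\E\bigl(1_{B_j}(S)\,\mu_{j-1}^{-\alpha}\rho_j^2\bigr)
    = 2R^J\,\E\bigl(1_{B_J}(S)\,\mu_{j-1}^{-\alpha}\rho_j\bigr).
  \end{equation*}
  The equality follows by conditioning on $X_j$, since
  $R^j\mu_j\rho_j=R^JP_j(B_J)$.  The same expression with $j=0$
  bounds $\Var(\Sigma_0)$, and we sum over~$j$.
\end{proof}

Since $A_J<\infty$, proposition~\ref{p:convergence} follows from the
law of large numbers.  The next lemma deals with the random
denominator in~\eqref{eq:estimate}.

\begin{lemma}\label{l:ratio}
  If $z_J>0$, then
  $\E\bigl((Y-y_{\delta_J})^2\bigr)\le16V_J/(nz_J^2)$, and the law of
  $\hat\theta$ is within total variation distance $2V_J/(nz_J^2)$
  of~$\Pi_{\delta_J}$.
\end{lemma}

\begin{proof}
  Let $g=h-y_{\delta_J}$, and let $\bar Z$ denote the average of
  $Z_1,\dots,Z_n$.  We have $(Y-y_{\delta_J})\bar Z(1)=\bar Z(g)$,
  also when there are no samples, and so
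  \begin{equation*}
    Y-y_{\delta_J}
    = \frac{\bar Z(g)}{z_J}
      + (Y-y_{\delta_J})\Bigl(1-\frac{\bar Z(1)}{z_J}\Bigr).
  \end{equation*}
  Put $r^2=V_J/(nz_J^2)$.  By lemma~\ref{l:moments}, the first term
  has mean zero and $L^2$-norm at most~$2r$, and the last bracket has
  $L^2$-norm at most~$r$.  As $|Y-y_{\delta_J}|\le2$, the left-hand
  side has $L^2$-norm at most~$4r$.  The Cauchy--Schwarz inequality
  now gives $|\E(Y)-y_{\delta_J}|\le4r^2$.  This holds for all
  $|h|\le1$, and $\E(Y)=\E(h(\hat\theta))$.
\end{proof}

The following lemma is the central estimate.  For a given state, the
ratio $\rho_j$ can be very large at some observations, for example
when a discontinuity cuts a sliver from a cube of inputs.  Integrating
over $s^*$ removes the need to know anything about the shape of such
slivers.

\begin{lemma}\label{l:average}
  Let assumption~I or~II hold, let $W\subset O$ be compact, and put
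  $d=\min\bigl(1,\dist(W,\R^q\setminus O)\bigr)$.  If $\delta_J<d$,
  then
  \begin{equation*}
    \int_W (A_J+V_J)\,ds^* \le CJ,
  \end{equation*}
  where $C$ depends only on $q$, $K$, $d$ and~$|W|$.
\end{lemma}

\begin{proof}
  Let $\Xi_j=\sum_QP_j(Q)^\alpha$, where the sum is over the cubes of
  $\CQ_j$ which meet~$O$.  Under assumption~I we have
  $\E(\Xi_j)\le K$.  Under assumption~II we have
  $\Xi_j\le CL_j^\alpha$, because the rescaled cubes $2^j(Q-a_j)$ form
  a grid of fixed mesh and $2(q+1)^2\alpha=q+1>q$.  In both cases
  $\E(\Xi_j)\le C$.

  We start with the cost.  If $\delta_j<d$ and $s^*\in W$, then
  $B_j\subset O$, and $\mu_j^\alpha$ is at most the sum of
  $P_j(Q)^\alpha$ over the cubes meeting~$B_j$.  A given cube meets
  $B_j$ only if $s^*$ lies in a ball of radius~$2\delta_j$.  Thus
  \begin{equation*}
    \int_W R^j\,\E(\mu_j^\alpha)\,ds^* \le 2^q\omega\,\E(\Xi_j).
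  \end{equation*}
  If $\delta_j\ge d$, the same integral is at most $d^{-q}|W|$.  This
  proves the bound for~$A_J$.

  For the variance, let $w_j$ be the $P_j$-measure of the cube of
  $\CQ_j$ which contains~$S$, and let $w_{-1}=1$.  Then $0<w_j\le1$
  almost surely, and
  \begin{equation}\label{eq:count}
    \E\bigl(1_O(S)\,w_j^{\alpha-1}\bigm|X_j\bigr) \le \Xi_j.
  \end{equation}
  Fix a realisation of the simulator.  The points $s^*\in W$ for which
  $S\in B_J$ form a set of volume at most $\omega R^{-J}$, which is
  empty unless $S\in O$.  For these $s^*$ and for $i<J$, the cube of
  $\CQ_i$ containing $S$ lies in~$B_i$, since
  $\delta_J+\delta_i/2\le\delta_i$.  Hence $\mu_i\ge w_i$.  By
  Fubini's theorem it is enough to find, for every $j\le J$, a random
  variable $F_j$ which does not depend on~$s^*$, satisfies
  $\E(1_O(S)F_j)\le C$, and bounds $\mu_{j-1}^{-\alpha}\rho_j$ for all
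  these~$s^*$.

  Under assumption~I we have $\alpha=0$, and part~(b) gives
  \begin{equation}\label{eq:rho}
    \mu_j\rho_j = R^{J-j}P_j(B_J) \le K\omega.
  \end{equation}
  So $\rho_j\le K\omega/w_j$ for $j<J$, while $\rho_J\le1$.  By
  \eqref{eq:count} we can take $F_j=(1+K\omega)/w_j$.

  Under assumption~II let $j<J$ and $v_0=2^j(s^*-a_j)$.  Then $\mu_j$
  is the integral of $p_j$ over $B(v_0,1)$.  For $v\in B(v_0,1/2)$ and
  $t\le1/2$, comparing $p_j(v)$ with its average over $B(v,t)$ gives
  \begin{equation*}
    p_j(v) \le \frac{\mu_j}{\omega t^q}+L_jt.
  \end{equation*}
  We choose $t=\frac12(\mu_j/L_j)^{1/(q+1)}$ and note that
  $q/(q+1)=1-2\alpha$.  Since $\mu_j\rho_j$ is $\omega$ times the
  average of $p_j$ over $B(v_0,2^{j-J})$, we find
  \begin{equation*}
    \rho_j \le C(L_j/\mu_j)^{1-2\alpha} \le C(L_j/w_j)^{1-2\alpha}.
  \end{equation*}
  The final bound also holds for $\rho_J\le1$.  Consequently
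  \begin{equation*}
    \mu_{j-1}^{-\alpha}\rho_j
    \le C\,w_{j-1}^{-\alpha}(L_j/w_j)^{1-2\alpha}
    \le C\bigl(w_{j-1}^{\alpha-1}+(L_j/w_j)^{1-\alpha}\bigr) =: F_j.
  \end{equation*}
  By \eqref{eq:count} the first term in the bracket has bounded mean,
  and the second has mean at most
  $\E(L_j^{1-\alpha}\Xi_j)\le C\,\E(L_j)\le CK$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:rate}]
  Lemmata \ref{l:moments} and~\ref{l:ratio} show that the expected
  cost is at most $nA_J$ and that
  \begin{equation}\label{eq:mse}
    \MSE(Y) \le \frac{32V_J}{nz_J^2}+2(y_{\delta_J}-y)^2.
  \end{equation}
  For the second statement take $J=\lceil(\log_2N)/(2\beta)\rceil$ and
  $n=\lfloor|W|N/(CJ)\rfloor$, with $C$ from lemma~\ref{l:average}.
  For large $N$ we have $z_J\ge\omega c$ on~$W$, and the last term of
  \eqref{eq:mse} is $O(1/N)$.  Integrating \eqref{eq:mse} over $W$
  gives the bound $O(J^2/N)$.

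  For the other two statements, lemma~\ref{l:average} shows that
  \begin{equation*}
    \sum_{k\ge k_0}\frac{A_{2^k}+V_{2^k}}{2^kk^{3/2}}
  \end{equation*}
  is integrable over any compact $W\subset O$, if $k_0$ is large
  enough.  So for almost every $s^*\in O$ we have
  $A_J+V_J=o\bigl(J(\log J)^{3/2}\bigr)$ as $J$ runs through the
  powers of two.  Moreover $z_J$ has a positive limit for $f_S$-almost
  every~$s^*$.  Substituting the given values of $J$ and $n$ into
  $nA_J$ and \eqref{eq:mse} proves the first statement, and
  substituting into the second part of lemma~\ref{l:ratio} proves the
  third.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:sample}]
  Let $J$ be so large that $B_J\subset O$, and put
  $\Lambda=1+K\omega$.  If $j<J$ and $P_j(B_J)>0$, then the support of
  $P_j$ lies in~$B_j$, so $\mu_j=1$.  By \eqref{eq:rho} it follows
  that $\rho_j\le\Lambda$ for all $j\le J$.  Similarly, $\mu_j>0$
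  forces the support into $B(s^*,2\delta_j)$.  Using assumption~I(b)
  for stage~$0$ we get $P(\mu_j>0)\le P(|S-s^*|\le2\delta_j)=O(R^{-j})$,
  and so $A_J=O(J)$.

  Put $\lambda=1/(4\Lambda J)$ and
  $\lambda_j=\lambda(1+2\Lambda\lambda)^{J-j}\le2\lambda$.  We claim
  that the number $Z_x$ of samples descended from a particle of
  generation $j$ with state~$x$ satisfies
  \begin{equation*}
    \E\bigl(e^{\lambda Z_x}\bigr) \le e^{\lambda_j\rho_j(x)}.
  \end{equation*}
  For $j=J$ we have $Z_x=\rho_J=1$.  Assume the claim for $j+1$.  The
  inequality $e^u-1\le u(1+u)$ for $0\le u\le1$ gives
  $e^{\lambda_{j+1}\rho_{j+1}}-1\le\lambda_j\rho_{j+1}$.  For
  $F=\rho_{j+1}$ the expression \eqref{eq:step} equals $\rho_j(x)/R$.
  Since the $R$ attempts are independent,
  $\E(e^{\lambda Z_x})\le(1+\lambda_j\rho_j(x)/R)^R$, and the claim
  follows.

  In particular $\E(e^{\lambda Z(1)})\le e^{2\lambda\Lambda}\le2$.
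  Therefore, for all large~$J$,
  \begin{equation*}
    \E\bigl((Z(1)-b)^+\bigr)
    \le 2\lambda^{-1}e^{-\lambda b}
    = 8\Lambda\eps^2/J
    \le \eps z_J.
  \end{equation*}
  The law of the output is the normalisation of the measure
  $A\mapsto z_J^{-1}\E\bigl(Z(1_A)\min(1,b/Z(1))\bigr)$.  This measure
  is bounded above by $\Pi_{\delta_J}$ and has mass at least $1-\eps$,
  which gives the total variation bound.  Each tree is accepted with
  probability at least $z_J/(2b)$, so by Wald's identity the expected
  cost is at most $2bA_J/z_J$.
\end{proof}


\section{Finite Programs and Other Simulators}
\label{S:classes}

In this section we verify the assumptions for three classes of
simulators.  The first requires no quantitative hypothesis.

Fix an o-minimal expansion of the real field \citep{vdD98}, and call a
set or function \emph{tame} if it is definable in it.  By the theorem
of \citet{Spe99}, the structure can be chosen to contain $\exp$,
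$\log$, the normal distribution function~$\Phi$ and its inverse, and
the restrictions of analytic functions such as $\sin$ to compact
intervals.  A \emph{finite program}, by which we mean one that applies
these functions, arithmetic operations and comparisons for a bounded
number of steps, then computes a tame function of its inputs.  It may
branch, sort and draw discrete random variables.  Examples are order
statistics of a $g$-and-$k$ sample, a queue with a fixed number of
customers, and an SIR epidemic in a finite population.

\begin{theorem}\label{t:tame}
  Let $S=G(U)$, where $U$ is uniform on $[0,1)^m$ and $G$ is tame, and
  let $S$ have a density.  Use binary staging.
  \begin{enumerate}
  \item Every point of $\R^q$ outside a closed null set has a
    neighbourhood $O$ on which assumption~I holds.
  \item If $h(\theta)$ is a tame function of~$U$, then
    $y_\delta-y=o(\delta)$ for $f_S$-almost every~$s^*$.
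  \end{enumerate}
  For such $h$ and $f_S$-almost every $s^*$, algorithm~\ref{alg:tree}
  with $\alpha=0$, tuned as in the first part of theorem~\ref{t:rate}
  with $\beta=1$, therefore attains the rate~\eqref{eq:rate}.
\end{theorem}

The tuning here depends only on $N$, and the algorithm needs no
information about $G$ beyond $m$ and~$q$.  The second class allows the
discontinuities to be arbitrary, and gives a constant which does not
depend on the number of inputs.

\begin{prop}\label{p:switch}
  Let $G_1,\dots,G_k\colon[0,1)^m\to\R^q$ and $L\ge1$ satisfy
  $|G_i(u)-G_i(u')|\le L\|u-u'\|_\infty$.  Suppose that for each $i$
  there is a set of $q$ coordinates such that
  $|G_i(u)-G_i(u')|\ge|u-u'|/L$ whenever $u$ and $u'$ differ only in
  these coordinates.  If $S=G(U)$ for a measurable map $G$ with
  $G(u)\in\{G_1(u),\dots,G_k(u)\}$, then binary staging satisfies
  assumption~I with $O=\R^q$ and $K=k(2\sqrt q\,L+2)^q$.
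\end{prop}

If $G$ is Lipschitz in either of these results, then
theorem~\ref{t:sample} applies as well, after multiplying $S$ by a
small constant.  The third class allows infinitely many inputs.  It
contains the value at a fixed time of a diffusion whose coefficients
are smooth with bounded derivatives and elliptic, uniformly in the
parameter.

\begin{prop}\label{p:gauss}
  Let $S=G(X_0,\xi)$ with $\xi$ as in Gaussian staging, and let $G$ be
  infinitely Malliavin differentiable in~$\xi$, with Malliavin
  matrix~$\gamma$.  Suppose that $1/\det\gamma$ and the
  Hilbert--Schmidt norms $\|D^kG\|$, $k\ge1$, have finite moments of
  all orders.  Then Gaussian staging satisfies assumption~II, with $K$
  depending only on $q$ and on finitely many of these moments.
\end{prop}

\begin{proof}[Proof of proposition~\ref{p:switch}]
  The image under $G_i$ of a cube of side $\delta_j$ has diameter at
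  most $L\delta_j$, and so meets at most $(2\sqrt q\,L+2)^q$ cubes
  of~$\CQ_j$.  This gives~(a).  Now fix all coordinates except the $q$
  which belong to~$G_i$.  The resulting map has an $L$-Lipschitz
  inverse, so the preimage of a Borel set $A$ has $q$-dimensional
  volume at most $L^q|A|$.  Integrating over the fixed coordinates and
  summing over $i$ gives $P_j(A)\le kL^qR^j|A|$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{p:gauss}]
  We use the standard density estimate of Malliavin calculus
  \citep[propositions 2.1.4 and~2.1.5 and their proofs]{Nua06}.  There
  are $k,r,a,C$, depending only on~$q$, such that every smooth
  non-degenerate $\R^q$-valued functional $F$ has a density $p$ with
  \begin{equation}\label{eq:malliavin}
    \|\nabla p\|_\infty+\sup_v(1+|v|)^{2(q+1)^2}p(v)
    \le C\Bigl(1+\sum_{i=0}^k\|D^iF\|_{L^r}
        +\|1/\det\gamma_F\|_{L^r}\Bigr)^a.
  \end{equation}
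  Given $X_j$ we have $\xi=\E(\xi\mid X_j)+2^{-j}\xi'$, where $\xi'$
  has the law of $\xi$ and is independent of~$X_j$.  Let
  $a_j=\E(S\mid X_j)$, and regard $F=2^j(S-a_j)$ as a functional
  of~$\xi'$.  Then $D^iF=2^{-j(i-1)}D^iG$ for $i\ge1$, and so
  $\gamma_F=\gamma$.  Since $F$ is centred, the Gaussian Poincar\'e
  inequality gives $\|F\|_{L^r}\le C_r\|DF\|_{L^r}$.  Here all norms
  are conditional on~$X_j$.  Let $L_j$ be the right-hand side
  of~\eqref{eq:malliavin}, with $C\ge1$.  By Jensen's inequality,
  $\E(L_j)$ is bounded in terms of the unconditional moments of order
  $\max(a,r)$, uniformly in~$j$.
\end{proof}

It remains to prove theorem~\ref{t:tame}.  We use the following facts
\citep[chapters 1, 3, 4, 6 and~7]{vdD98}.  A \emph{tame family} is the
family of sections of a tame set.
\begin{enumerate}
\item[(T1)] Sets and functions obtained from tame ones by first-order
  formulas are tame.  This includes derivatives and infima.
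\item[(T2)] A tame subset of $\R^k$ with empty interior has a closure
  of measure zero.  A tame function on an open set is $C^1$ on a tame
  open subset of full measure.
\item[(T3)] The members of a tame family have a bounded number of
  connected components, and hence of isolated points.  The members of
  a tame family of functions of one variable are piecewise monotone
  with a bounded number of pieces.
\item[(T4)] From a tame family of non-empty sets one can select points
  by a tame function.
\end{enumerate}
For a set $I$ of $q$ coordinates, let $G'_I$ be the corresponding
$q\times q$ block of the derivative~$G'$.  Put
$\Delta=\max_I|\det G'_I|$, with $\Delta=0$ if $m<q$.  Let $\Omega$ be
the tame open set of all $u\in(0,1)^m$ such that $G$ is $C^1$ near $u$
and $\Delta(u)>0$.

\begin{lemma}\label{l:jacobian}
  The set $\Omega$ has full measure.  Every point of $\R^q$ outside a
  closed null set lies in an open cube $O$ such that $\Delta$ is
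  bounded away from zero on $\Omega\cap G^{-1}(O)$.
\end{lemma}

\begin{proof}
  If $\Omega$ did not have full measure, then by (T2) there would be a
  non-empty open set on which $G$ is $C^1$ and $G'$ has rank less
  than~$q$.  Near a point of this set where the rank is largest, it is
  constant.  By the constant rank theorem $G$ maps a neighbourhood of
  that point into a null set, which is impossible because $S$ has a
  density.

  Let $\ell(s)$ be the infimum of $\min(1,\Delta(u))$ over all
  $u\in\Omega$ with $G(u)=s$, and let $\ell(s)=1$ if there are none.
  This function is tame, and so continuous off a closed null set.  By
  (T2) it suffices to show that $\ell$ cannot vanish on an open
  ball~$W$.

  Suppose that it does.  By (T4) there is a tame family of maps
  $\sigma_t\colon W\to\Omega$, $0<t<1$, with $G(\sigma_t(s))=s$ and
  $\Delta(\sigma_t(s))\le t$.  Let $\sigma_{t,I}$ consist of the
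  coordinates of $\sigma_t$ in~$I$.  On the open set of full measure
  where $\sigma_t$ is~$C^1$, the chain rule and the Cauchy--Binet
  formula give
  \begin{equation}\label{eq:binet}
    1 = \sum_I\det G'_I(\sigma_t)\,\det\sigma_{t,I}'
    \le t\sum_I|\det\sigma_{t,I}'|.
  \end{equation}
  By the change of variables formula, $\int_W|\det\sigma_{t,I}'|$ is
  the integral over $x\in(0,1)^q$ of the number of regular solutions
  $s$ of $\sigma_{t,I}(s)=x$.  Regular solutions are isolated, so by
  (T3) their number is bounded uniformly in $t$ and~$x$.  Integrating
  \eqref{eq:binet} thus gives $|W|\le Ct$ for all~$t$, a
  contradiction.
\end{proof}

\begin{lemma}\label{l:count}
  Assumption~I(a) holds for every bounded open set~$O$.
\end{lemma}

\begin{proof}
  Let $O'$ be an open cube containing all points within distance~$1$
  of~$O$, and let $\Gamma=\{(u,G(u)):u\in\Omega,\ G(u)\in O'\}$.  Each
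  dyadic cube $D$ of side $\delta_j$ has probability $2^{-jm}$, so it
  suffices to show that $\Gamma$ meets $O(2^{jm})$ of the boxes
  $D\times Q$ with $Q\in\CQ_j$.  This follows if $\Gamma$ is covered
  by $O(2^{jm})$ cubes of side $\delta_j$ in~$\R^{m+q}$, since each of
  these meets a bounded number of boxes.

  The set $\Gamma$ is a bounded $m$-dimensional $C^1$-manifold, so its
  projection onto any $m+1$ coordinates is a null set.  We can
  therefore translate the cubic grid of mesh $\delta_j$ so that
  $\Gamma$ misses all its flats of codimension greater than~$m$.  Here
  a flat is an intersection of grid hyperplanes, or the whole space.
  The number of flats meeting $\Gamma$ is then $O(2^{jm})$.  By (T3),
  the total number of connected components of the sets $\Gamma\cap L$,
  over all flats~$L$, is also $O(2^{jm})$.

  For each closed grid cube which meets~$\Gamma$, choose a closed face
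  $F$ of least dimension which meets~$\Gamma$, possibly the cube
  itself.  Let $L$ be the flat spanned by~$F$.  Since $\Gamma$ misses
  the relative boundary of~$F$, the set $\Gamma\cap F$ is both open
  and closed in $\Gamma\cap L$.  So the relative interior of $F$
  contains a whole component of $\Gamma\cap L$.  This component
  determines~$F$, and $F$ is a face of at most $2^{m+q}$ cubes.
\end{proof}

\begin{proof}[Proof of theorem~\ref{t:tame}]
  Let $O$ be a cube as in lemma~\ref{l:jacobian}.  Partition $\Omega$
  into tame sets $\Omega_I$ on which $\Delta=|\det G'_I|$.  For given
  $I$ write $u=(x,t)$, where $x$ consists of the coordinates in~$I$.
  For a bounded tame function $H$ define
  \begin{equation*}
    g_I^H(s,t) = \sum_{x\colon(x,t)\in\Omega_I,\ G(x,t)=s}
                   \frac{H(x,t)}{\Delta(x,t)}.
  \end{equation*}
  The points $x$ in the sum are isolated by the inverse function
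  theorem, so by (T3) their number is bounded.  Hence $g_I^H$ is tame,
  and by lemma~\ref{l:jacobian} it is bounded for $s\in O$.  Changing
  variables from $x$ to~$s$ gives, for each~$t$ and each Borel set
  $A\subseteq O$,
  \begin{equation}\label{eq:change}
    \int 1_{\Omega_I}(x,t)\,H(x,t)\,1_A(G(x,t))\,dx
    = \int_A g_I^H(s,t)\,ds.
  \end{equation}

  Take $H=1$, and let $D$ be a dyadic cube of side~$\delta_j$.
  Integrating \eqref{eq:change} over the projection of $D$ onto the
  $t$-coordinates, and summing over~$I$, gives
  $|D\cap G^{-1}(A)|\le C\delta_j^{m-q}|A|$.  After division by
  $|D|=\delta_j^m$ this is assumption~I(b).  Together with
  lemma~\ref{l:count} it proves the first statement.

  Now let $h(\theta)=H(U)$.  By \eqref{eq:change} we have
  $\phi_h(s)=\sum_I\int g_I^H(s,t)\,dt$ for almost all $s\in O$.  By
  (T3), the bounded functions $g_I^H(\cdot,t)$ have uniformly bounded
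  variation along all segments in $O$ parallel to a coordinate
  vector~$e_i$.  Therefore
  \begin{equation*}
    \int_{O\cap(O-re_i)}\bigl|\phi_h(s+re_i)-\phi_h(s)\bigr|\,ds \le Cr
  \end{equation*}
  for all $r>0$, and $\phi_h$ is a function of bounded variation
  on~$O$.  By the Calder\'on--Zygmund theorem
  \citep[theorem~3.83]{AFP00}, for almost every $s^*\in O$ there is a
  vector $v$ such that the average of
  $|\phi_h(s)-\phi_h(s^*)-v\cdot(s-s^*)|$ over $B(s^*,\delta)$
  is~$o(\delta)$.  The linear term has average zero, so the average of
  $\phi_h$ is $\phi_h(s^*)+o(\delta)$.  The same holds for
  $f_S=\phi_1$, and $y_\delta$ is the ratio of the two averages.
  Since countably many cubes $O$ cover almost all of~$\R^q$, the
  second statement and the final claim follow.
\end{proof}


\section{Optimality of the Rate}
\label{S:lower}

This section shows that the factor $(\log N)^2$ in the second part of
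theorem~\ref{t:rate} cannot be removed by a better algorithm, nor by
assuming any fixed number of derivatives for the densities.

Fix an integer $k\ge1$.  Let $\mathcal F$ be the set of smooth
functions $f$ on $[-2,2)^q$ with average~$1$ and values in
$[1/2,3/2]$, whose partial derivatives of orders $1,\dots,k$ are
bounded by~$1$.  Each $f\in\mathcal F$ defines a staged simulator as
follows.
\begin{itemize}
\item The parameter is uniform on $[0,1]$, and
  $h(\theta)=1_{\{\theta>1/2\}}$.
\item The data are uniform on $[-2,2)^q$ if $h(\theta)=0$, and have
  density $4^{-q}f$ otherwise.
\item The state $X_j$ consists of $\theta$ and the dyadic cube of side
  $2^{-j}$ containing~$S$.
\end{itemize}
Then $y=f(s^*)/(1+f(s^*))$.  The law $P_j$ is carried by a cube of
side $\delta_j$ and has density at most~$3R^j$.  So assumption~I holds
on $O=(-2,2)^q$ with $K$ depending only on~$q$, and the second part of
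theorem~\ref{t:rate} applies with $W=[0,1]^q$ and $\beta=1$, uniformly
over~$\mathcal F$.

\begin{theorem}\label{t:lower}
  There is $c>0$ such that the following holds for all large~$N$.
  Consider any randomised algorithm which is given $s^*$, makes fresh
  runs and restarts from adaptively chosen states, whether previously
  visited or not, and returns an estimate~$\tilde Y$.  If its expected
  cost, averaged over $s^*\in W$, is at most $N$ for all
  $f\in\mathcal F$, then
  \begin{equation*}
    \sup_{f\in\mathcal F}\int_W\MSE(\tilde Y)\,ds^*
    \ge c\,\frac{(\log N)^2}{N}.
  \end{equation*}
\end{theorem}

The minimax error over $\mathcal F$ is thus of exact order
$(\log N)^2/N$, and algorithm~\ref{alg:tree} attains it.  In
comparison, $N$ fresh runs provide only independent samples from~$f$,
and then the classical rate $N^{-2k/(2k+q)}$ of density estimation is
the best possible \citep[see][]{Stone80,Tsy09}.

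\begin{proof}
  We perturb $f$ on $J$ scales at once.  The perturbations add up
  at~$s^*$, but a single run is sensitive to only a few of them.

  Let $\psi$ be smooth with compact support in $(0,1)^q$, with
  $|\psi|\le1$, $\int\psi=0$ and $\kappa=\int\psi^2>0$.  Put
  $J=\lfloor(\log_2N)/(4k)\rfloor$ and $a=\sqrt{J/N}$.  Let $Q$ range
  over the dyadic cubes in $[0,1)^q$ of side $2^{-j}$ with $0\le j<J$,
  and let $\psi_Q$ be $\psi$ composed with the translation and
  dilation taking $Q$ to the unit cube.  Define
  \begin{equation*}
    f_\sigma = 1+a\sum_Q\sigma_Q\psi_Q.
  \end{equation*}
  Since $a2^{Jk}\to0$, for large $N$ we have $f_\sigma\in\mathcal F$
  whenever all $|\sigma_Q|\le2$.  Let the $\sigma_Q$ be independent
  with density $\cos^2(\pi x/2)$ on $[-1,1]$.

  For $s^*\in W$ let $g=\sum_Q\psi_Q(s^*)\psi_Q$.  This sum has at
  most one non-zero term on each scale.  The quantity
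  $g(s^*)=\sum_Q\psi_Q(s^*)^2$ lies in $[0,J]$ and has integral
  $\kappa J$ over~$W$, so it is at least $\kappa J/2$ on a set of
  measure at least~$\kappa/2$.  By Markov's inequality this set has a
  subset $W'$ of measure at least $\kappa/4$ on which the expected
  cost, averaged over~$\sigma$, is at most $4N/\kappa$.  Fix
  $s^*\in W'$.  We stop the algorithm without an answer if it asks for
  more than $40N/\kappa$ runs.  Averaged over~$\sigma$, this has
  probability at most $1/10$.

  For a small constant $\tau\in(0,1]$ let
  $\sigma'_Q=\sigma_Q+\tau J^{-1/2}\psi_Q(s^*)$, so that
  \begin{equation*}
    f_{\sigma'} = f_\sigma+\tau N^{-1/2}g.
  \end{equation*}
  The values of $y$ for $f_\sigma$ and $f_{\sigma'}$ differ by at
  least~$2e_N$, where $e_N=\tau\kappa J/(25\sqrt N)$.  A shift by $t$
  changes the square root of the density of $\sigma_Q$ by at most
  $\pi|t|/2$ in~$L^2$.  At most $J$ coordinates are shifted, and
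  squared Hellinger distances are subadditive over products.  Hence
  the laws of $\sigma$ and $\sigma'$ are within total variation
  distance~$\pi\tau/2$.

  Next we bound the information in one run.  A run depends on $f$ only
  through a sample with density proportional to $f$ on a cube~$D$,
  which is either dyadic or all of $[-2,2)^q$.  Let $D$ have
  side~$2^{-i}$, and give it the uniform distribution.  If $j<i$, the
  term of $g$ on scale $2^{-j}$ varies by at most $C2^{j-i}$ on~$D$.
  If $j\ge i$, it is bounded by $1$ and vanishes outside a set of
  probability $2^{-q(j-i)}$.  Summing the standard deviations gives
  $\Var_D(g)\le C$, uniformly in $D$ and~$J$.  Since
  $|g/f_\sigma-g|\le4aJ^2\le1$ for large~$N$, we also have
  $\Var_D(g/f_\sigma)\le C$.

  Let $\nu$ and $\nu'$ be the laws on $D$ with densities proportional
  to $f_\sigma$ and~$f_{\sigma'}$, and let
  $r=f_{\sigma'}/f_\sigma\ge1/3$.  As $\nu$ is at most three times the
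  uniform law, the relative entropy satisfies
  \begin{equation*}
    \mathrm{KL}(\nu'\,\|\,\nu)
    \le \frac{\Var_\nu(r)}{\E_\nu(r)^2}
    \le \frac{27\tau^2}{N}\Var_D(g/f_\sigma)
    \le \frac{C\tau^2}{N}.
  \end{equation*}
  By the chain rule for relative entropy and Pinsker's inequality, the
  laws of the output of the stopped algorithm under $f_\sigma$ and
  $f_{\sigma'}$ are within total variation distance~$C\tau$.

  Let $p(\sigma)$ be the probability that the stopped algorithm
  returns an answer with error less than $e_N$ when $f=f_\sigma$.  No
  answer is this accurate for both $\sigma$ and~$\sigma'$, so
  $p(\sigma)+p(\sigma')\le1+C\tau$.  Averaging over $\sigma$ gives
  $2\E(p(\sigma))\le1+C\tau+\pi\tau/2$, and we fix $\tau$ so small
  that $\E(p(\sigma))\le6/10$.  The original algorithm then has error
  at least $e_N$ with probability at least $3/10$.  This holds for all
  $s^*\in W'$, so the mean over $\sigma$ of
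  $\int_W\MSE(\tilde Y)\,ds^*$ is at least $3\kappa e_N^2/40$.
\end{proof}


\section{Discussion}
\label{S:discussion}

In rejection ABC, halving the tolerance multiplies the cost by~$2^q$,
and the best tolerance depends on a bias constant which is hard to
estimate.  In algorithm~\ref{alg:tree}, halving the tolerance adds one
generation.  This has two consequences for tuning.
\begin{itemize}
\item The tolerance can be chosen so small that the bias is
  negligible.  Replacing $\delta$ by $\delta^2$ multiplies our bound
  on the cost, at fixed variance, by about four.
\item The trees are independent.  They can be grown in parallel, and
  the usual standard error for a ratio of means applies
  to~\eqref{eq:estimate}.
\end{itemize}
As an illustration, the Gaussian example with $q=2$ in \citet{BVW15}
is a finite program with three uniform inputs.  Its mean squared error
under rejection ABC is of order~$N^{-2/3}$, and
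theorem~\ref{t:tame} improves this to $N^{-1}$, up to logarithms, at
almost every observation.

The results have limits.  They remove the dimension from the exponent
but not from the constant.  The constant in
proposition~\ref{p:switch} grows at least exponentially in~$q$, the
one in theorem~\ref{t:tame} is not explicit, and we do not prove the
polynomial dependence on $q$ suggested by \citet{PEK18}.  We have not
studied numerically at what budget the improvement sets in.  Test
functions are assumed bounded, and theorem~\ref{t:tame} concerns
programs of bounded length in exact real arithmetic.  Finally,
theorem~\ref{t:lower} is a statement about a class of simulators.  A
particular simulator may allow the logarithms to be removed and, if
its densities are very smooth, may allow kernels of high order to
approach the same exponent without restarts.


\end{document}
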